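\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\lax}{lax}
\DeclareMathOperator{\oplax}{oplax}
\DeclareMathOperator{\rproj}{rproj}
\DeclareMathOperator{\lproj}{lproj}
\DeclareMathOperator{\orproj}{\overline{rproj}}
\DeclareMathOperator{\olproj}{\overline{lproj}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{context}[theorem]{Context}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

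\title[Frobenius monoidal ambiadjoints by cancellation]{Frobenius monoidal ambiadjoints and their lifts to Drinfeld centers by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flake, Laugwitz and Posur gave conditions under which a two-sided adjoint of a strong monoidal functor is Frobenius monoidal and lifts to a braided Frobenius monoidal functor of Drinfeld centers. We give a short direct proof of both results in full generality. The required identities are obtained by cancelling a projection formula morphism, and no module categories, bicategories or endofunctor categories are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

Let $G\colon\cC\to\cD$ be a strong monoidal functor and let $F\dashv G\dashv F$ be an \emph{ambiadjunction}. As a right adjoint $F$ is lax monoidal, and as a left adjoint it is oplax monoidal. Each of the two adjunctions also yields a right and a left \emph{projection formula morphism}, and these point in opposite directions:
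\[
FX\otimes A\;\rightleftarrows\; F(X\otimes GA),\qquad\qquad
A\otimes FX\;\rightleftarrows\; F(GA\otimes X).
\]
The purpose of this note is to give a simpler proof of the following two main theorems of Flake, Laugwitz and Posur \cite{FLP25}.

\begin{introtheorem}[See Theorem~\ref{thm:frob}]\label{thm:A}
If the two right projection formula morphisms are inverse to each other, then the lax and oplax structures make $F$ a Frobenius monoidal functor.
\end{introtheorem}

\begin{introtheorem}[See Theorem~\ref{thm:center}]\label{thm:B}
If, in addition, the two left projection formula morphisms are inverse to each other, then $F$ lifts, with the same lax and oplax structures, to a braided Frobenius monoidal functor $\cZ(F)\colon\cZ(\cD)\to\cZ(\cC)$ of Drinfeld centers.
\end{introtheorem}

The monoidal categories $\cC$ and $\cD$ are arbitrary. The only facts we quote are those needed to state the theorems: adjoints of strong monoidal functors are (op)lax monoidal, and the Drinfeld center is a braided monoidal category.

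\subsection{Background and related work}

The proof in \cite{FLP25} has three stages. An ambiadjunction in a bicategory is shown to induce Frobenius monoidal functors of endomorphism categories. Then $F\dashv G\dashv F$ is promoted to an ambiadjunction of $\cC$-module, respectively $\cC$-bimodule, categories. Finally, $\cC$ and $\cZ(\cC)$ are identified with categories of (bi)module endofunctors, and the Frobenius property is transported along comparison isomorphisms. The argument relies on the earlier paper \cite{FLP24a} for the coherences of the projection formula morphisms and for the braided lax and oplax lifts to centers, which are constructed there through centers of bimodule categories \cite[Theorems~4.10 and~4.15]{FLP24a}. The theorems have since been applied in \cite{FLP24b,JY}.

The closest precedent for our proof of Theorem~\ref{thm:A} is the work of Balan \cite{Bal}, which builds on the Hopf operators of Brugui\`eres, Lack and Virelizier \cite{BLV}. For an adjoint triple $L\dashv G\dashv R$ in which all four projection formula morphisms are invertible, she shows that $(R,L)$ is a linearly distributive functor \cite[Section~3.2]{Bal}. The axioms of such a functor generalize the Frobenius conditions. She also obtains Frobenius monoidal functors under a precomonadicity assumption; see further Yadav \cite{Yad}. The two elementary identities that we use in Section~\ref{sec:frob} are recorded in \cite[Section~3.1]{Bal}, and formula \eqref{eq:key} is the definition of one of her costrengths. So the ingredients of that section are hers. Our point there is that they already suffice under the one-sided hypothesis of Theorem~\ref{thm:A}.

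The half-braiding \eqref{eq:half} is that of \cite{FLP24a}. For the object $F(\one)$ it goes back to \cite{BLV}, and for this object Yadav \cite[Section~3.1]{Yad} compares the half-braidings coming from the two adjunctions in the way we do at the end. Halving the work by passing to opposite categories is also done in \cite{Bal,FLP25}.

\subsection{Description of the proof}

We regard the lax structure as an associative product $\star$ on morphisms into objects of the form $FX$. The projection formula morphisms of $G\dashv F$ are then right and left multiplication by the unit of this adjunction. Since they are invertible, an identity can be checked after composing with one of them. For Theorem~\ref{thm:A}, this removes the oplax structure from the first Frobenius condition, and what is left is associativity and naturality of $\star$.

For Theorem~\ref{thm:B}, we replace the theory of bimodule categories by a single commutation rule (Lemma~\ref{lem:commute}). It says that, for $X$ in the center, $\id_{FX}$ commutes under $\star$ with every morphism, up to half-braidings. The braiding axiom is a special case of this rule. The half-braiding axiom and the centrality of the lax structure follow as the equations $abx=xab$ and $axy=xya$ do for central elements $x,y$ of a monoid. The Frobenius conditions need no second proof in the center, because the forgetful functor is faithful.

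\subsection{Summary of content}

Section~\ref{sec:prelim} fixes definitions and notation. Theorem~\ref{thm:A} is proved in Section~\ref{sec:frob} and Theorem~\ref{thm:B} in Section~\ref{sec:center}.

\section{Preliminaries}\label{sec:prelim}

We suppress associators and unitors, write composition as juxtaposition, and let an object stand for its identity morphism. The letters $A,B$ denote objects of $\cC$, and $X,Y,Z$ denote objects of $\cD$.

\subsection{Frobenius monoidal functors}

Let $F\colon\cD\to\cC$ carry a lax monoidal structure $\lax_{X,Y}\colon FX\otimes FY\to F(X\otimes Y)$, $\lax_0\colon\one\to F\one$, and an oplax monoidal structure $\oplax_{X,Y}$, $\oplax_0$ in the opposite direction. Then $F$ is \emph{Frobenius monoidal} \cite{DP} if
\begin{align}
(\lax_{X,Y}\otimes FZ)(FX\otimes\oplax_{Y,Z})&=\oplax_{X\otimes Y,Z}\lax_{X,Y\otimes Z},\label{eq:frob1}\\
(FX\otimes\lax_{Y,Z})(\oplax_{X,Y}\otimes FZ)&=\oplax_{X,Y\otimes Z}\lax_{X\otimes Y,Z}.\label{eq:frob2}
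\end{align}
When both categories have a braiding $\Psi$, such a functor is \emph{braided} if
\begin{align}
\lax_{Y,X}\Psi_{FX,FY}&=F(\Psi_{X,Y})\lax_{X,Y},\label{eq:br1}\\
\Psi_{FX,FY}\oplax_{X,Y}&=\oplax_{Y,X}F(\Psi_{X,Y}).\label{eq:br2}
\end{align}

\subsection{Ambiadjunctions and projection formula morphisms}

\begin{context}\label{context}
Let $G\colon\cC\to\cD$ be strong monoidal, with structure isomorphisms $\varphi_{A,B}\colon G(A\otimes B)\to GA\otimes GB$ and $\varphi_0\colon G\one\to\one$. Fix adjunctions $G\dashv F$ and $F\dashv G$, with respective units and counits
\[
\eta\colon\id_\cC\to FG,\quad\varepsilon\colon GF\to\id_\cD
\qquad\text{and}\qquad
\bar\eta\colon\id_\cD\to GF,\quad\bar\varepsilon\colon FG\to\id_\cC.
\]
We give $F$ its standard lax and oplax monoidal structures \cite{Kel}:
\begin{equation}\label{eq:structures}
\begin{aligned}
\lax_{X,Y}&=F\big((\varepsilon_X\otimes\varepsilon_Y)\varphi_{FX,FY}\big)\,\eta_{FX\otimes FY},
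&\lax_0&=F(\varphi_0)\,\eta_\one,\\
\oplax_{X,Y}&=\bar\varepsilon_{FX\otimes FY}\,F\big(\varphi_{FX,FY}^{-1}(\bar\eta_X\otimes\bar\eta_Y)\big),
&\oplax_0&=\bar\varepsilon_\one\,F(\varphi_0^{-1}).
\end{aligned}
\end{equation}
The projection formula morphisms are
\begin{align*}
\rproj_{X,A}&=\lax_{X,GA}(FX\otimes\eta_A),
&\orproj_{X,A}&=(FX\otimes\bar\varepsilon_A)\oplax_{X,GA},\\
\lproj_{A,X}&=\lax_{GA,X}(\eta_A\otimes FX),
&\olproj_{A,X}&=(\bar\varepsilon_A\otimes FX)\oplax_{GA,X}.
\end{align*}
\end{context}

\begin{remark}[Duality]\label{rem:dual}
Passing to $\cC^\op$ and $\cD^\op$, with the same tensor products, gives another instance of Context~\ref{context}. This inverts $\varphi$ and $\varphi_0$ and makes the exchanges
\[
\eta\leftrightarrow\bar\varepsilon,\qquad
\varepsilon\leftrightarrow\bar\eta,\qquad
\lax\leftrightarrow\oplax,\qquad
\rproj\leftrightarrow\orproj,\qquad
\lproj\leftrightarrow\olproj.
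\]
It preserves each of the conditions $\orproj=\rproj^{-1}$ and $\olproj=\lproj^{-1}$, and it interchanges \eqref{eq:frob1} and \eqref{eq:frob2}.
\end{remark}

\subsection{The lax structure as a product}

For $f\colon A\to FX$ and $g\colon B\to FY$, we denote the usual external product by
\[
f\star g:=\lax_{X,Y}(f\otimes g)\colon A\otimes B\to F(X\otimes Y).
\]
The axioms of a lax monoidal functor say that $\star$ is associative, has unit $\lax_0$, and is natural:
\begin{equation}\label{eq:nat}
\big(F(a)\,f\,s\big)\star\big(F(b)\,g\,t\big)=F(a\otimes b)\,(f\star g)\,(s\otimes t)
\end{equation}
whenever the composites are defined. By definition, $\lax_{X,Y}=FX\star FY$, and for $f\colon B\to FX$ we have
\begin{equation}\label{eq:proj}
\rproj_{X,A}(f\otimes A)=f\star\eta_A,\qquad\qquad
\lproj_{A,X}(A\otimes f)=\eta_A\star f.
\end{equation}

\section{From ambiadjunctions to Frobenius monoidal functors}\label{sec:frob}

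\begin{theorem}\label{thm:frob}
In Context~\ref{context}, if $\orproj=\rproj^{-1}$, then $(F,\lax,\oplax)$ is Frobenius monoidal.
\end{theorem}

\begin{proof}
Naturality of $\oplax$ and a zigzag identity give
\[
\orproj_{Y,FZ}F(Y\otimes\bar\eta_Z)
=\big(FY\otimes\bar\varepsilon_{FZ}F(\bar\eta_Z)\big)\oplax_{Y,Z}
=\oplax_{Y,Z}.
\]
By hypothesis, therefore, for all $Y$ and $Z$,
\begin{equation}\label{eq:key}
\rproj_{Y,FZ}\oplax_{Y,Z}=F(Y\otimes\bar\eta_Z).
\end{equation}
Now compose the left side of \eqref{eq:frob1} with $\rproj_{X\otimes Y,FZ}$:
\begin{align*}
&\rproj_{X\otimes Y,FZ}(\lax_{X,Y}\otimes FZ)(FX\otimes\oplax_{Y,Z})\\
&\qquad=(FX\star FY\star\eta_{FZ})(FX\otimes\oplax_{Y,Z})&&\text{by \eqref{eq:proj}}\\
&\qquad=FX\star(\rproj_{Y,FZ}\oplax_{Y,Z})&&\text{by \eqref{eq:nat}, \eqref{eq:proj}}\\
&\qquad=F(X\otimes Y\otimes\bar\eta_Z)\lax_{X,Y\otimes Z}&&\text{by \eqref{eq:key}, \eqref{eq:nat}}\\
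&\qquad=\rproj_{X\otimes Y,FZ}\oplax_{X\otimes Y,Z}\lax_{X,Y\otimes Z}&&\text{by \eqref{eq:key}.}
\end{align*}
Cancelling $\rproj_{X\otimes Y,FZ}$ gives \eqref{eq:frob1}, and \eqref{eq:frob2} follows by Remark~\ref{rem:dual}.
\end{proof}

\begin{remark}
Reversing both tensor products gives the same conclusion when $\olproj=\lproj^{-1}$ instead. Note also that the proof uses the hypothesis only at objects $A=FZ$, and uses neither the formulas \eqref{eq:structures} nor the monoidal structure of $G$. It thus applies to any lax and any oplax structure on a functor $F$ that is part of an ambiadjunction.
\end{remark}

\section{Lifting to Drinfeld centers}\label{sec:center}

\subsection{Centers and a commutation rule}

An object of the \emph{Drinfeld center} $\cZ(\cD)$ \cite{JS,Maj} is an object $X$ of $\cD$ with a \emph{half-braiding}. This is an isomorphism $c^X_Y\colon X\otimes Y\to Y\otimes X$, natural in $Y$, such that
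\begin{equation}\label{eq:hex}
c^X_{Y\otimes Z}=(Y\otimes c^X_Z)(c^X_Y\otimes Z).
\end{equation}
The unit condition $c^X_\one=\id$ is automatic, as $c^X_\one$ is an invertible idempotent. The morphisms of $\cZ(\cD)$ are the morphisms $h\colon X\to Y$ of $\cD$ with $(Z\otimes h)c^X_Z=c^Y_Z(h\otimes Z)$ for all $Z$; we call them \emph{central}. The tensor product, unit and braiding are given by
\[
c^{X\otimes Y}_Z=(c^X_Z\otimes Y)(X\otimes c^Y_Z),\qquad c^\one_Z=\id_Z,\qquad \Psi_{X,Y}=c^X_Y.
\]

Throughout this section we work in Context~\ref{context} and assume that $\lproj$ and $\rproj$ are invertible. For $(X,c^X)\in\cZ(\cD)$, put
\begin{equation}\label{eq:half}
c^{FX}_A:=\lproj_{A,X}^{-1}F(c^X_{GA})\rproj_{X,A}\colon FX\otimes A\to A\otimes FX.
\end{equation}

\begin{lemma}[Commutation rule]\label{lem:commute}
For every $Y\in\cD$ and every morphism $f\colon A\to FY$ of $\cC$,
\[
(f\star FX)\,c^{FX}_A=F(c^X_Y)\,(FX\star f).
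\]
\end{lemma}

\begin{proof}
By adjunction, $f=F(g)\eta_A$ for some $g\colon GA\to Y$. By \eqref{eq:nat} and \eqref{eq:half}, the two sides are
\[
F\big((g\otimes X)c^X_{GA}\big)\rproj_{X,A}
\qquad\text{and}\qquad
F\big(c^X_Y(X\otimes g)\big)\rproj_{X,A}.
\]
They agree by naturality of $c^X$.
\end{proof}

By \eqref{eq:nat}, the rule can be applied to two adjacent factors of a longer product.

\subsection{The induced functor on centers}

We first reprove the lax lift of \cite[Theorem~4.10]{FLP24a}.

\begin{proposition}\label{prop:lax}
The assignments $(X,c^X)\mapsto(FX,c^{FX})$ and $h\mapsto F(h)$ define a functor $\cZ(F)\colon\cZ(\cD)\to\cZ(\cC)$. The morphisms $\lax_{X,Y}$ and $\lax_0$ are central, and \eqref{eq:br1} holds.
\end{proposition}

\begin{proof}
Each of the three factors in \eqref{eq:half} is invertible, natural in $A$, and natural with respect to central morphisms in $X$. So $\cZ(F)$ is a functor once $c^{FX}$ satisfies \eqref{eq:hex}.

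\emph{The half-braiding axiom.} Apply Lemma~\ref{lem:commute} to $\eta_B$, then to $\eta_A$, and then to $\eta_A\star\eta_B$:
\begin{align*}
&(\eta_A\star\eta_B\star FX)(A\otimes c^{FX}_B)(c^{FX}_A\otimes B)\\
&\qquad=F(GA\otimes c^X_{GB})\,(\eta_A\star FX\star\eta_B)(c^{FX}_A\otimes B)\\
&\qquad=F(c^X_{GA\otimes GB})\,(FX\star\eta_A\star\eta_B)\\
&\qquad=(\eta_A\star\eta_B\star FX)\,c^{FX}_{A\otimes B}.
\end{align*}
The middle step also uses \eqref{eq:hex} for $c^X$. By \eqref{eq:structures}, naturality and a zigzag identity,
\[
\eta_A\star\eta_B
=F\big((\varepsilon_{GA}G(\eta_A)\otimes\varepsilon_{GB}G(\eta_B))\,\varphi_{A,B}\big)\,\eta_{A\otimes B}
=F(\varphi_{A,B})\,\eta_{A\otimes B}.
\]
Hence $\eta_A\star\eta_B\star FX=F(\varphi_{A,B}\otimes X)\lproj_{A\otimes B,X}$ is invertible and can be cancelled.

\emph{Centrality.} Let $X,Y\in\cZ(\cD)$. Using \eqref{eq:proj}, then Lemma~\ref{lem:commute} twice, and then \eqref{eq:proj} and \eqref{eq:half}, we find
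\begin{align*}
&\lproj_{A,X\otimes Y}(A\otimes\lax_{X,Y})\,c^{FX\otimes FY}_A\\
&\qquad=(\eta_A\star FX\star FY)(c^{FX}_A\otimes FY)(FX\otimes c^{FY}_A)\\
&\qquad=F(c^X_{GA}\otimes Y)\,(FX\star\eta_A\star FY)(FX\otimes c^{FY}_A)\\
&\qquad=F(c^{X\otimes Y}_{GA})\,(FX\star FY\star\eta_A)\\
&\qquad=\lproj_{A,X\otimes Y}c^{F(X\otimes Y)}_A\,(\lax_{X,Y}\otimes A).
\end{align*}
Since $\lax_0$ is the unit for $\star$ and $c^\one=\id$, we also have
\[
\lproj_{A,\one}(A\otimes\lax_0)=\eta_A=\rproj_{\one,A}(\lax_0\otimes A)
=\lproj_{A,\one}c^{F\one}_A\,(\lax_0\otimes A).
\]
Cancelling $\lproj$ shows that $\lax_{X,Y}$ and $\lax_0$ are central.

\emph{The braiding.} Equation \eqref{eq:br1} is Lemma~\ref{lem:commute} for $f=\id_{FY}$.
\end{proof}

\begin{theorem}\label{thm:center}
In Context~\ref{context}, suppose that $\orproj=\rproj^{-1}$ and $\olproj=\lproj^{-1}$. Then the structure morphisms \eqref{eq:structures} make
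\[
\cZ(F)\colon\cZ(\cD)\to\cZ(\cC),\qquad (X,c^X)\mapsto(FX,c^{FX}),
\]
a braided Frobenius monoidal functor.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:lax} deals with the lax structure. By Remark~\ref{rem:dual}, it also applies to the opposite categories. Inverting half-braidings identifies $\cZ(\cD^\op)$ with $\cZ(\cD)^\op$ as monoidal categories, and likewise for $\cC$. Under these identifications, the opposite version of \eqref{eq:half} equips $FX$ with the half-braiding
\[
\big(\orproj_{X,A}F(c^X_{GA})^{-1}\olproj_{A,X}^{-1}\big)^{-1}
=\olproj_{A,X}F(c^X_{GA})\orproj_{X,A}^{-1},
\]
which is $c^{FX}_A$ by hypothesis. The opposite version of the proposition therefore says that $\oplax_{X,Y}$ and $\oplax_0$ are central for these same half-braidings, and that
\[
(c^{FX}_{FY})^{-1}\oplax_{Y,X}=\oplax_{X,Y}F(c^X_Y)^{-1}.
\]
This is \eqref{eq:br2}.

All structure morphisms of $F$ now lie in $\cZ(\cC)$. The lax and oplax axioms hold in $\cC$, and so do \eqref{eq:frob1} and \eqref{eq:frob2}, by Theorem~\ref{thm:frob}. As the forgetful functor $\cZ(\cC)\to\cC$ is faithful and strict monoidal, they hold in $\cZ(\cC)$.
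\end{proof}

\end{document}
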